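\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}

\title{Pairs of smallest minors in the positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farber and Postnikov conjectured a description of the pairs of Pl\"ucker
coordinates that can be equal and smallest at a point of the positive
Grassmannian $Gr^+(k,n)$, and verified it for $k\leq 5$.  We prove that their
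condition is sufficient for all $k$ and $n$, and that it is not necessary once
$k,n-k\geq 7$.  Both facts follow from a characterization, by {\it weighted
laminar families\/} of intervals, of the pairs that can be smaller than all
other minors by an arbitrarily large factor.  The conjecture predicted that two
smallest minors are at most $2$-interlaced.  We show that they can be
$\lfloor\sqrt k\rfloor$-interlaced, and that they are never more than
$O(\sqrt{k\log k})$-interlaced.  It follows that an arrangement of smallest
minors has at most $n^{O(\sqrt{k\log k})}$ elements.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Which maximal minors of a matrix with positive maximal minors can be equal to
each other and smaller than the rest?  This question was raised by Farber and
Postnikov \cite{FP}, along with its counterpart for largest minors.  For
largest minors they found a complete answer, namely {\it sorted sets.}  For
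smallest minors they showed that all {\it weakly separated sets\/} occur, that
nothing else occurs for $k\leq 3$, and that other arrangements appear for
$k\geq 4$.

They also made two conjectures.  The first one describes the pairs $I,J$ that
lie in a common arrangement of smallest minors.  It says that, around the
circle, $I\setminus J$ consists of at most two runs, and it gives a condition on
the lengths of the runs.  They proved this for $k\leq 5$ with the help of
explicit matrices and computer calculations.  The second conjecture says that an
arrangement of smallest minors has at most $k(n-k)+1$ elements.

\medskip

Subsequent work has dealt with neighboring questions.  Farber and Mandelshtam
\cite{FM} studied $t$-th largest minors.  Farber and Galashin \cite{FG} computed
cluster distances and mutation distances for families of pairs that are not
weakly separated.  Inequalities between products of minors, for which
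Skandera's theorem \cite{Ska} is the basic result, were investigated further in
\cite{SG}.  We know of no progress on the two conjectures themselves.  For
general $k$, the best bound on the size of an arrangement that we are aware of
is $O(n^{k-k/(k+1)})$.  It applies to equal minors of any value and comes from
incidence geometry, see \cite{FRS} and \cite[Section~1]{FP}.

\medskip

In this paper we settle the conjecture on pairs.  All pairs that it predicts do
occur, for every $k$ and $n$.  However, there are more: the first example that we
know has three runs and lives in $Gr^+(7,14)$.  We give a necessary and
sufficient combinatorial condition for two minors to be smaller than all the
others by an arbitrarily large factor.

We then ask what replaces the bound of two runs.  The answer is about $\sqrt k$.
For the pairs covered by our criterion, the largest number of runs is
$\Theta(\sqrt k)$.  For arbitrary pairs of smallest minors, it lies between
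$\lfloor\sqrt k\rfloor$ and $O(\sqrt{k\log k})$.  As a consequence, the number
of smallest minors is subexponential in $n$, uniformly in $k$.  We do not prove
the conjectured bound $k(n-k)+1$.  In fact, we show that no argument based on
pairs alone can prove it.

\medskip

The paper is organized as follows.  Section~\ref{sec:prelim} collects the known
facts that we need.  In Section~\ref{sec:results} we state the two conjectures
and our main results, Theorems~\ref{thm:criterion}, \ref{thm:conjecture}
and~\ref{thm:interlacing}.  In Section~\ref{sec:construction} we prove the
direction ($\Leftarrow$) of Theorem~\ref{thm:criterion}, and deduce
Theorem~\ref{thm:conjecture}.  In Section~\ref{sec:networks} we attach to a
Pl\"ucker coordinate a {\it potential\/} on a planar network.  In
Section~\ref{sec:levels} we use level curves of the difference of two potentials
to prove the direction ($\Rightarrow$) of Theorem~\ref{thm:criterion}.  In
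Section~\ref{sec:exchanges} we find many exchanges between $I$ and $J$ that
cannot increase the product $\Delta_I\Delta_J$ by much.  In
Section~\ref{sec:blocks} we prove inequalities showing that some such exchanges
must decrease it a lot.  Section~\ref{sec:bound} compares these two estimates
and proves Theorem~\ref{thm:interlacing}.  Open questions are discussed in
Section~\ref{sec:final}.

\section{The positive Grassmannian}
\label{sec:prelim}

A point $X$ of $Gr^+(k,n)$ is the row space of a real $k\times n$ matrix whose
maximal minors $\Delta_K$, $K\in\binom{[n]}{k}$, are all positive.  Allowing
zero minors gives $Gr^{\geq}(k,n)$.  An {\it arrangement of smallest minors\/}
is the set of all $K$ at which $\Delta_K(X)$ attains its minimum, for some
$X\in Gr^+(k,n)$.

For $K\subset[2r]$, write $K^c=[2r]\setminus K$, and for $A\subset[2r]$ put
$$
\delta_K(A)=|A\cap K|-|A\setminus K|.
$$
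We use the following known facts.

\begin{enumerate}
\item[(F1)]
Positivity is preserved by cyclic shifts of the indices and by positive
rescalings of columns.  If $S,T\subset[n]$ are disjoint and $0<k-|S|<|T|$, then
the numbers $\Delta_{S\cup K}(X)$, $K\subset T$, are the Pl\"ucker coordinates
of a point of $Gr^+(k-|S|,|T|)$.  (Delete the columns outside $S\cup T$, take the
quotient by the columns in $S$, and adjust the signs of columns.)

\item[(F2)] \cite[Section~2]{FP}
Points of $Gr^+(r,2r)$ correspond to totally positive $r\times r$ matrices $M$.
The minor of $M$ in rows $P$ and columns $P'$ equals $\Delta_K/\Delta_{[r]}$,
where $K$ is obtained from $[r]$ by removing $r+1-i$ for $i\in P$ and adding
$r+j$ for $j\in P'$.

\item[(F3)] \cite{Ska}, \cite[Theorem~6.1]{FP}
Let $K,L\in\binom{[2r]}{r}$.  If $|\delta_K(A)|\leq|\delta_L(A)|$ for all
intervals $A$, then $\Delta_K\Delta_{K^c}\geq\Delta_L\Delta_{L^c}$ on
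$Gr^{\geq}(r,2r)$.

\item[(F4)] \cite{Pos, OPS}, \cite[Section~7]{FP}
Fix a maximal weakly separated collection $\mathcal C\subset\binom{[n]}{k}$.
Any positive numbers are the values of $\Delta_K$, $K\in\mathcal C$, at a point
of $Gr^+(k,n)$.  Every other Pl\"ucker coordinate is obtained from these by a
fixed finite sequence of steps.  Each step solves a relation
$$
\Delta_{Tac}\,\Delta_{Tbd}=\Delta_{Tab}\,\Delta_{Tcd}+\Delta_{Tad}\,\Delta_{Tbc},
\qquad a<b<c<d,
$$
for one of the two factors on the left.  Here $Tab=T\cup\{a,b\}$.
\end{enumerate}

\section{Interlaced pairs and laminar families}
\label{sec:results}

Let $I\ne J$ be in $\binom{[n]}{k}$, and let $r=|I\setminus J|$.  We identify
the symmetric difference of $I$ and $J$ with $[2r]$, preserving the order, and
place it on a circle.  A {\it run\/} is a maximal cyclic interval of $[2r]$
contained in $I\setminus J$ or in $J\setminus I$.  The pair is
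{\it $p$-interlaced\/} if there are $p$ runs of each kind.  The lengths
$(\alpha_1,\beta_1,\dots,\alpha_p,\beta_p)$ of the runs, where the $\alpha_i$
refer to $I$, are its {\it length parameters.}  This agrees with the definition
by Dyck paths in \cite{FP}.  The $1$-interlaced pairs are the weakly separated
ones.

\begin{definition}
The pair $I,J$ is {\it minimal\/} if it is contained in an arrangement of
smallest minors.  It is {\it isolated\/} if, for every $C\geq 1$, there is a
point of $Gr^+(k,n)$ with $\Delta_I=\Delta_J$ and $\Delta_K>C\,\Delta_I$ for all
$K\ne I,J$.
\end{definition}

An isolated pair is by itself an arrangement of smallest minors, so it is
minimal.  The two conjectures from the introduction read as follows.

\begin{conjecture}[{\cite[Section~12.3]{FP}}]
\label{conj:pairs}
A pair is minimal if and only if it is $1$-interlaced, or it is $2$-interlaced
with $\alpha_i\ne\beta_j$ for all $i,j$.
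\end{conjecture}

\begin{conjecture}[{\cite[Section~5]{FP}}]
\label{conj:size}
An arrangement of smallest minors has at most $k(n-k)+1$ elements, and only
weakly separated sets attain this bound.
\end{conjecture}

\begin{definition}
A {\it weighted laminar family\/} $\ell$ on $[2r]$ is a collection of intervals
$A\subset[2r]$, any two of which are nested or disjoint, with weights
$\ell_A>0$.  The {\it discrepancy\/} of a set $K\subset[2r]$ is
$$
E_\ell(K)=\sum_A \ell_A\,|\delta_K(A)|.
$$
\end{definition}

Note that $E_\ell(K)=E_\ell(K^c)$.  Our first result describes all isolated
pairs.

\begin{theorem}
\label{thm:criterion}
A pair $I,J$ is isolated if and only if there is a weighted laminar family on
$[2r]$ for which $I\setminus J$ and $J\setminus I$ are the only $r$-element
subsets of maximal discrepancy.
\end{theorem}

\begin{corollary}
\label{cor:sums}
Suppose that no nonempty proper subcollection of $\alpha_1,\dots,\alpha_p$ has
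the same sum as a subcollection of $\beta_1,\dots,\beta_p$.  Then the pair $I,J$
is isolated.
\end{corollary}

\begin{theorem}
\label{thm:conjecture}
For all $k$ and $n$, every pair that satisfies the condition of
Conjecture~\ref{conj:pairs} is isolated, and therefore minimal.  On the other
hand, for all $k,n-k\geq 7$ there is an isolated $3$-interlaced pair, so that
Conjecture~\ref{conj:pairs} is false.
\end{theorem}

It was observed in \cite{FP} that a minimal $2$-interlaced pair must have
$\alpha_i\ne\beta_j$.  Thus Conjecture~\ref{conj:pairs} is correct for $p\leq2$.
The next result shows how large $p$ can really be.

\begin{theorem}
\label{thm:interlacing}
Let $2\leq r\leq\min(k,n-k)$, and consider pairs in $\binom{[n]}{k}$ with
$|I\setminus J|=r$.
\begin{enumerate}
\item There is an isolated pair that is $\lfloor\sqrt r\rfloor$-interlaced.
\item If a $p$-interlaced pair is isolated, then $p<8\sqrt r$.
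\item If a $p$-interlaced pair is minimal, then $p\leq C_0\sqrt{r\log r}$, where
$C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:count}
Let $\kappa=\min(k,n-k)\geq 2$.  An arrangement of smallest minors in
$Gr^+(k,n)$ has at most $n^{C_1\sqrt{\kappa\log\kappa}}$ elements, where $C_1$ is
an absolute constant.  In particular, it has
$\exp\big(O(\sqrt n\,\log^{3/2}n)\big)$ elements.
\end{corollary}

\section{Construction of isolated pairs}
\label{sec:construction}

The idea is that discrepancy satisfies the tropical version of the three-term
Pl\"ucker relations.  In other words, it is a positive tropical Pl\"ucker vector.
Such vectors are known to come from totally positive points \cite{ALS, SW}, and
closely related sums of piecewise linear functions appear in the work of Early
\cite{Ear}.  We give the short direct argument.

\begin{lemma}
\label{lem:tropical}
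Let $F(K)=\sum_{i\in K}x_i+\sum_A\gamma_A(|K\cap A|)$, where the $x_i$ are real
numbers, $A$ ranges over a collection of pairwise nested or disjoint intervals
of $[n]$, and the functions $\gamma_A$ are convex.  Then, for $a<b<c<d$ outside
$T$,
$$
F(Tac)+F(Tbd)=\min\big(F(Tab)+F(Tcd),\ F(Tad)+F(Tbc)\big).
$$
\end{lemma}

\begin{proof}
The linear part contributes equally to the three sums.  So does an interval $A$,
unless $A\cap\{a,b,c,d\}$ is $\{a,b\}$, $\{c,d\}$, or $\{b,c\}$.  In the first
two cases, $A$ contributes equally to the sums for $ac|bd$ and $ad|bc$, and by
convexity at least as much to the sum for $ab|cd$.  In the third case the same
holds with $ab|cd$ and $ad|bc$ exchanged.  An interval of the third kind is
neither nested with nor disjoint from an interval of the first two kinds.  Hence
one of the two sums on the right equals the left-hand side, and the other one is
at least as large.
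\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} in the $\Leftarrow$ direction]
Let $\ell$ be the given family.  For an interval $A$ of the symmetric
difference, let $\hat A$ be the smallest interval of $[n]$ containing it.  The
intervals $\hat A$ are again nested or disjoint.  For $K\in\binom{[n]}{k}$, set
$$
F(K)=\lambda\big(|K\cap I\cap J|-|K\setminus(I\cup J)|\big)
+\sum_A\ell_A\,\Big|\,2|K\cap\hat A|-2|I\cap J\cap\hat A|-|A|\,\Big|.
$$
If $\lambda$ is large, then $F$ can be maximal only when
$I\cap J\subset K\subset I\cup J$.  For such $K$, the second summand equals
$E_\ell(K\setminus(I\cap J))$.  So the maximum of $F$ is attained exactly at $I$
and $J$.

By (F4), for $t>1$ there is a point $X_t\in Gr^+(k,n)$ with $\Delta_K=t^{-F(K)}$
for $K\in\mathcal C$.  By Lemma~\ref{lem:tropical}, the estimate
$$
\log\Delta_K(X_t)=-F(K)\log t+O(1),\qquad t\to\infty,
$$
propagates through every step in (F4).  Hence it holds for all $K$.  Multiply
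one column with index in $I\setminus J$ by $\Delta_J(X_t)/\Delta_I(X_t)$.  This
factor stays bounded away from $0$ and $\infty$, so the estimate is preserved.
Now $\Delta_I=\Delta_J$, and $\Delta_K/\Delta_I\to\infty$ for all $K\neq I,J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
After a cyclic shift, all runs are intervals of $[2r]$.  Give each of them
weight $1$.  The discrepancy is at most $2r$, with equality exactly for unions of
runs.  A union of runs with $r$ elements arises from $I\setminus J$ by removing
some runs and adding runs of $J\setminus I$ of the same total length.  By
assumption, we must remove none of them or all of them.
\end{proof}

The criterion also applies to pairs that are not covered by
Corollary~\ref{cor:sums}.

\begin{example}
\label{ex:seven}
Let $I=\{1,2,4,5,6,10,11\}$ and $J=\{3,7,8,9,12,13,14\}$.  This pair is
$3$-interlaced, with length parameters $(2,1,3,3,2,3)$.  Give weight $2$ to each
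of the six runs, and weight $1$ to the interval $[1,6]$.  Then
$E_\ell(I)=E_\ell(J)=28+4=32$.

A set that is not a union of runs has discrepancy at most $24+6=30$.  Let $K$ be
a union of runs with $7$ elements.  The runs in $[7,14]$ have lengths $3,2,3$, so
$|K\cap[7,14]|$ is $2$, $3$, $5$, or $6$.  Accordingly, $|K\cap[1,6]|$ is $5$,
$4$, $2$, or $1$.  In the two middle cases $E_\ell(K)=30$.  The first case forces
$K=I$, and the last one forces $K=J$.  Thus the pair is isolated.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
For $p=1$, the hypothesis of Corollary~\ref{cor:sums} is vacuous.  For $p=2$, it
says precisely that $\alpha_i\neq\beta_j$ for all $i,j$.  The criterion of
Theorem~\ref{thm:criterion} depends only on the symmetric difference, so
Example~\ref{ex:seven} gives an isolated pair whenever $k,n-k\geq7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}(1)]
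Let $p=\lfloor\sqrt r\rfloor$, and take
$$
(\alpha_1,\dots,\alpha_p)=(p,\dots,p,\,r-p^2+p),\qquad
(\beta_1,\dots,\beta_p)=(1,\dots,1,\,r-p+1).
$$
All $\alpha_i$ are at least $p$, so their nonempty proper subsums lie in
$[p,r-p]$.  Every subsum of the $\beta_j$ is at most $p-1$ or at least $r-p+1$.
Apply Corollary~\ref{cor:sums}.
\end{proof}

\section{Planar networks and potentials}
\label{sec:networks}

The remaining statements are necessary conditions.  By (F1), in proving them we
may assume that $k=r$, $n=2r$ and $J=I^c$.  We fix $X\in Gr^+(r,2r)$ and write
$$
\rho(K)=\frac{\Delta_K\,\Delta_{K^c}}{\Delta_I\,\Delta_J},
\qquad K\in\binom{[2r]}{r}.
$$

We need the acyclic planar network $\Gamma_0$ from \cite{FZ}.  It has $O(r^2)$
vertices, its edges go from left to right, and it has $r$ sources on the left and
$r$ sinks on the right, numbered from the bottom.  For positive edge weights
$\omega$, the matrix of weighted path sums from sources to sinks is totally
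positive, and every totally positive matrix arises in this way
\cite[Corollary~4 and Theorem~5]{FZ}.  Choose weights that give the matrix
corresponding to $X$ in (F2).  Label the $i$th source by $r+1-i$ and the $j$th
sink by $r+j$.  These {\it boundary vertices\/} $1,\dots,2r$ lie in cyclic order
on the boundary of a disk.

Let $\B$ be the set of vertices of $\Gamma_0$.  Consider the linear equations
$$
u(v)-\sum_{e:\,v'\to v}\omega(e)\,u(v')=0,\qquad v\textrm{ not a source},
$$
for $u\in\R^\B$.  Let $\W$ be the set of these equations, $Q=(Q_{wb})$ their
$\W\times\B$ matrix, and $V=\ker Q$.  Let $H$ be the bipartite graph on
$\B\sqcup\W$ with an edge $wb$ whenever $Q_{wb}\neq0$.  We draw $H$ in the disk by
placing the equation of $v$ just to the left of $v$, where it takes over the
incoming edges of $v$.  So $H$ is planar.  Its number of vertices $N=O(r^2)$
depends only on $r$.

An element of $V$ is determined by its values at the sources, which are
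arbitrary.  Hence $\dim V=r$.  By (F2), the restriction of $V$ to the boundary is
$X$, up to signs of coordinates.  For $K\in\binom{[2r]}{r}$, let $Q_K$ be the
square matrix obtained from $Q$ by deleting the columns in $K$.  Maximal minors
of a matrix and complementary minors of a basis of its kernel agree up to signs
and a common factor.  Therefore
\begin{equation}
\label{eq:det}
|\det Q_K|=c\,\Delta_K,\qquad\textrm{with $c>0$ independent of $K$.}
\end{equation}
A matrix $Q'$ with the same sign pattern as $Q$ comes, after rescaling rows, from
another positive weighting of $\Gamma_0$.  So {\it every $Q'_K$ is invertible.}

Let $G^I:\R^\W\to\R^\B$ be the inverse of $Q_I$, extended by zero rows at $I$.
Thus $QG^I$ is the identity, and all functions in the image of $G^I$ vanish on
$I$.

\begin{definition}
A real function $\theta$ on the vertices of $H$ is {\it admissible\/} if
$|Q_{wb}|\leq e^{\theta(w)-\theta(b)}$ for all $w,b$.  It is a {\it potential for
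$I$\/} if, in addition, $|G^I_{bw}|\leq N e^{\theta(b)-\theta(w)}$ for all $w,b$.
\end{definition}

So a potential is a scaling of rows and columns that makes both $Q_I$ and its
inverse small.  The next lemma is a variant of Rump's bound for cycle products
in terms of the sign-real spectral radius \cite{Rum}.  We only need a crude
version, which has a short proof.

\begin{lemma}
\label{lem:potential}
There is a potential for $I$.  It remains a potential if we add a constant to
it, or if we decrease its values on $I$.
\end{lemma}

\begin{proof}
The second claim is clear, because $G^I_{bw}=0$ for $b\in I$.

The conditions on $\theta$ are upper bounds on differences of its values.  Such
a system is solvable unless the bounds have a negative sum along some simple
cycle.  In that case there are distinct $b_1,\dots,b_s\in\B$ and distinct
$w_1,\dots,w_s\in\W$, with indices modulo $s$, such that the numbers
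$a_i=|Q_{w_ib_i}\,G^I_{b_{i+1}w_i}|$ have geometric mean $\mu>N$.  Choose $t_i>0$
with $a_it_i=\mu\,t_{i+1}$ for all $i$.  Let $\xi_i$ be independent and uniform
in $[-t_i,t_i]$, and put
$$
u=G^I\Big(\sum_i Q_{w_ib_i}\,\xi_i\,e_{w_i}\Big),
$$
where the $e_w$ are the coordinate vectors.  Given all $\xi_j$ with $j\ne i$, the
value $u(b_{i+1})$ is uniform in an interval of length $2a_it_i$.  Hence
$|u(b_{i+1})|\leq t_{i+1}$ with probability at most $1/\mu$.  Since $s\leq N<\mu$,
we can fix the $\xi_i$ so that $|u(b_i)|>t_i\geq|\xi_i|$ for all $i$.

Multiply each entry $Q_{w_ib_i}$ by the positive number $1-\xi_i/u(b_i)$.  The
resulting matrix $Q'$ has the same sign pattern as $Q$, and $Q'u=0$.  But $u$ is
nonzero and vanishes on $I$.  This contradicts the invertibility of $Q'_I$.
\end{proof}

From now on, $\varphi$ is a potential for $I$, $\psi$ is a potential for $J$, and
$$
f=\varphi-\psi.
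$$
By Lemma~\ref{lem:potential}, we may assume that the values of $f$ on $I$ are
smaller, and its values on $J$ are larger, than all its other values.

\section{Level curves and laminar families}
\label{sec:levels}

The other direction of Theorem~\ref{thm:criterion} is a consequence of the
following inequality, which holds at every point of $Gr^+(r,2r)$.

\begin{proposition}
\label{prop:laminar}
There is a weighted laminar family $\ell$, depending on $X$ and $I$, such that
for all $K\in\binom{[2r]}{r}$
$$
\log\rho(K)\leq\tfrac12\big(E_\ell(I)-E_\ell(K)\big)+6N\log N.
$$
\end{proposition}

\begin{proof}
For a function $\theta$ on the vertices, let
$$
\Sigma(\theta,K)=\sum_{w\in\W}\theta(w)-\sum_{b\in\B\setminus K}\theta(b),
\qquad
\delta_K(\theta)=\sum_{a\in K}\theta(a)-\sum_{a\in K^c}\theta(a).
$$
If $\theta$ is admissible, then the entries $Q_{wb}\,e^{\theta(b)-\theta(w)}$ are
at most $1$ in absolute value.  Hence
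$\log|\det Q_K|\leq\Sigma(\theta,K)+N\log N$.  The same argument for the inverse
matrix gives $\log|\det Q_I|\geq\Sigma(\varphi,I)-2N\log N$, and likewise for $J$
and $\psi$.

Suppose that a function $g$ satisfies $|g(w)-g(b)|\leq|f(w)-f(b)|$ on all edges
of $H$.  Then $\theta_\pm=(\varphi+\psi\pm g)/2$ are admissible, because the
increment of $\theta_\pm$ along an edge lies between those of $\varphi$ and
$\psi$.  The sum $\Sigma(\theta_+,K)+\Sigma(\theta_-,K^c)$ equals
$\frac12\delta_K(g)$ plus a constant independent of $g$ and $K$.  For $g=f$ we
have $\theta_+=\varphi$ and $\theta_-=\psi$.  By~\eqref{eq:det}, we obtain
\begin{equation}
\label{eq:g}
\log\rho(K)\leq\tfrac12\big(\delta_K(g)-\delta_I(f)\big)+6N\log N.
\end{equation}

Triangulate the disk so that the edges of $H$ are edges of the triangulation.
Assign arbitrary values of $f$ to the new vertices, and extend $f$ linearly over
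each triangle.  For all but finitely many $t$, the level set $f=t$ is a disjoint
union of closed curves and of arcs with both ends on the boundary circle.  For
such an arc $\gamma$, let $D_\gamma$ be the side of $\gamma$ that does not contain
the vertex $2r$.  The boundary vertices in $D_\gamma$ form an interval $A_\gamma$.
Distinct arcs are disjoint, so these intervals are nested or disjoint.  For
$A\neq\emptyset$, define
$$
\ell_A=\int\#\{\textrm{arcs $\gamma$ at level $t$ with }A_\gamma=A\}\,dt.
$$
The intervals with $\ell_A>0$ form a weighted laminar family.

Walk along the boundary circle from $2r$ to a vertex $a$.  Recording the
crossings of each level, we get
$$
f(a)-f(2r)=\int\sum_{\gamma\textrm{ at level }t}\epsilon_\gamma\,
\mathbf 1[a\in A_\gamma]\,dt,
$$
where $\epsilon_\gamma=\pm1$ according to whether $f$ increases or decreases as
we cross $\gamma$ into $D_\gamma$.  Since $|I|=|J|$, this shows that
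$-\delta_I(f)\leq E_\ell(I)$.

Given $K$, set
$$
g(v)=-\int\sum_{\gamma\textrm{ at level }t}
\mathrm{sign}\big(\delta_K(A_\gamma)\big)\,\mathbf 1[v\in D_\gamma]\,dt.
$$
An edge $wb$ meets a generic level $t$ at most once, and only if $t$ lies
between $f(w)$ and $f(b)$.  So $|g(w)-g(b)|\leq|f(w)-f(b)|$.  Finally,
$\delta_K(g)=-E_\ell(K)$, and the claim follows from~\eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} in the $\Rightarrow$ direction]
Take a point as in the definition of an isolated pair, with $C=N^{3N}$.  Then
$\log\rho(K)>6N\log N$ for all $K\neq I,J$.  Proposition~\ref{prop:laminar} gives
$E_\ell(K)<E_\ell(I)=E_\ell(J)$.
\end{proof}

\section{Exchanges along a level set}
\label{sec:exchanges}

The error term in Proposition~\ref{prop:laminar} is too large to say anything
about minimal pairs.  In this section we work with a single level of $f$, and
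obtain an error of only $O(\log r)$ per exchanged element.  Put
$$
\Lambda=1+N^3.
$$

\begin{definition}
A set $Y$ of vertices of $H$ is a {\it $t$-cut\/} if every edge between $Y$ and
its complement has $f\leq t$ at one end and $f\geq t$ at the other end.
\end{definition}

\begin{lemma}
\label{lem:exchange}
Let $Y_1$ and $Y_2$ be $t$-cuts for the same $t$.  Suppose that $F_1=I\cap Y_1$
and $F_2=J\cap Y_2$ both have $q$ elements.  Then
$$
\rho\big((I\setminus F_1)\cup F_2\big)\leq\Lambda^{2q}.
$$
\end{lemma}

\begin{proof}
Adding $t$ to $\psi$, we may assume that $t=0$.  Define a norm on $\R^\B$ by
$$
\|u\|=\max_{b\in\B}\,|u(b)|\,e^{-\max(\varphi(b),\psi(b))}.
$$
For $u\in V$, let $P_1u$ be the element of $V$ that agrees with $u$ on $F_1$ and
vanishes on $I\setminus F_1$.  Define $P_2$ in the same way from $F_2\subset J$.

We claim that $\|P_1\|\leq\Lambda$.  As in the $\bar\partial$-method of complex
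analysis, we cut $u$ off and then correct the error.  If $\chi$ is the indicator
function of $Y_1$, then
$$
P_1u=\chi u-G^IQ(\chi u).
$$
Let $\|u\|\leq1$.  Since $Qu=0$, we have
$$
Q(\chi u)(w)=\sum_b Q_{wb}\,\big(\chi(b)-\chi(w)\big)\,u(b).
$$
A nonzero term comes from an edge between $Y_1$ and its complement.  If
$f(b)\geq0\geq f(w)$, then $|u(b)|\leq e^{\varphi(b)}$, so the term is at most
$e^{\varphi(w)}\leq e^{\psi(w)}$ in absolute value.  If $f(b)\leq0\leq f(w)$, then
$|u(b)|\leq e^{\psi(b)}$, so it is at most $e^{\psi(w)}\leq e^{\varphi(w)}$.
Therefore
$$
|Q(\chi u)(w)|\leq N e^{\min(\varphi(w),\psi(w))}.
$$
Since $\varphi$ is a potential for $I$, it follows that
$|G^IQ(\chi u)(b)|\leq N^3e^{\varphi(b)}$.  This proves the claim.  By symmetry,
$\|P_2\|\leq\Lambda$.

Let $(u_i)_{i\in I}$ and $(u'_j)_{j\in J}$ be the bases of $V$ dual to the
evaluations at $I$ and at $J$.  The image of $P_1$ has the basis
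$(u_i)_{i\in F_1}$.  For $i\in F_1$ and $j\in F_2$,
$$
P_2u_i=\sum_{j'\in F_2}u_i(j')\,u'_{j'},\qquad
P_1u'_j=\sum_{i'\in F_1}u'_j(i')\,u_{i'}.
$$
Let $K=(I\setminus F_1)\cup F_2$.  The $q\times q$ matrices $(u_i(j))$ and
$(u'_j(i))$ have determinants $\pm\Delta_K/\Delta_I$ and
$\pm\Delta_{K^c}/\Delta_J$.  So $\rho(K)$ is the absolute value of the
determinant of $P_1P_2$ on the image of $P_1$.  All $q$ eigenvalues of this
operator have modulus at most $\Lambda^2$.
\end{proof}

Planarity provides a level at which many exchanges are available.

\begin{lemma}
\label{lem:sweep}
Suppose that the pair $I,J$ is $p$-interlaced.  Then there are a number $t$, a
collection of at least $p/2$ runs of $I$, and a collection of at least $p/4$
disjoint nonempty subsets of $J$, called {\it parts,} with the following
property.  Every union of these runs has the form $I\cap Y_1$, and every union of
parts has the form $J\cap Y_2$, for $t$-cuts $Y_1$ and $Y_2$.
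\end{lemma}

\begin{proof}
List the non-boundary vertices as $v_1,\dots,v_s$, in weakly increasing order of
$f$.  Let $Z_i=I\cup\{v_1,\dots,v_i\}$.  Suppose that $f\leq t$ on $Z_i$ and
$f\geq t$ outside $Z_i$.  Then every union of connected components of the induced
graph $H[Z_i]$ is a $t$-cut, and so is every union of components of $H-Z_i$.

The components of $H-Z_i$ induce a partition of $J$.  Let $\nu_i$ be its number of
blocks.  No two boundary vertices are adjacent in $H$, so $\nu_s=r\geq p$.  Take
the least $i$ with $\nu_i\geq p/4$, and let the parts be the blocks of the
corresponding partition.  If $i=0$, take $t=f(v_1)$.  The components of $H[Z_0]$
are single vertices, so we can use all runs of $I$.

If $i>0$, take $t=f(v_i)$.  This value is suitable for both $Z_{i-1}$ and $Z_i$.
The partition of $J$ induced by $H-Z_{i-1}$ has $\nu=\nu_{i-1}<p/4$ blocks, and
it is noncrossing, because $H$ is drawn in a disk.  In a noncrossing partition
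with $\nu$ blocks, at most $2(\nu-1)$ pairs of cyclically consecutive elements
lie in different blocks.  (Remove a block that is a cyclic interval, and use
induction.)  Hence, for more than $p/2$ runs of $I$, the two elements of $J$ next
to the run are joined by a path in $H-Z_{i-1}$.  No path in $H[Z_{i-1}]$ can
cross it, so no such path joins the run to another element of $I$.  Thus the run
is the intersection of $I$ with a union of components of $H[Z_{i-1}]$.
\end{proof}

\section{Inequalities for block minors}
\label{sec:blocks}

We first extend a consequence of the three-term relation from single columns to
blocks of $m$ columns.  Without the factor $2^m$, the inequality would follow at
once from (F3); compare also the positivity of cross-ratios in \cite{BGLPW}.  This
factor is what we need.

\begin{lemma}
\label{lem:block}
Let $A,B,C,D$ be the four consecutive $m$-element intervals of $[4m]$.  On
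$Gr^+(2m,4m)$ we have
$$
\Delta_{A\cup C}\,\Delta_{B\cup D}\geq
2^m\big(\Delta_{A\cup B}\,\Delta_{B\cup C}\,\Delta_{C\cup D}\,\Delta_{A\cup D}\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $M$ be the totally positive matrix from (F2), divided into $m\times m$ blocks
$M_{ij}$.  The claim is that
\begin{equation}
\label{eq:blockM}
\det M_{11}\det M_{22}\geq2^m\big(\det M\,\det M_{12}\,\det M_{21}\big)^{1/2}.
\end{equation}
By Cryer's theorem \cite{Cry}, $M=LU$, where $L$ is lower triangular, $U$ is upper
triangular, and both are totally nonnegative.  For $S\in\binom{[2m]}{m}$, let
$x_S$ be the minor of $L$ in the last $m$ rows and the columns $S$.  Let $y_S$ be
the minor of $U$ in the rows $S$ and the last $m$ columns.  Both $(x_S)$ and
$(y_S)$ are Pl\"ucker coordinates of points of $Gr^{\geq}(m,2m)$, and
$\det M_{22}=\sum_Sx_Sy_S$.

Consider the $2^m$ sets $S$ that contain exactly one of $i$ and $2m+1-i$ for each
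$i$.  This family is closed under complements.  For such $S$ and any interval
$T$, the mirror pairs inside $T$ cancel in $\delta_S(T)$, and $|\delta_{[m]}(T)|$
elements remain.  Hence (F3) gives $x_Sx_{S^c}\geq x_{[m]}x_{[m]^c}$, and the same
for $y$.  Pair the terms $S$ and $S^c$, and use the inequality of arithmetic and
geometric means:
$$
\det M_{22}\geq2^m\big(x_{[m]}x_{[m]^c}\,y_{[m]}y_{[m]^c}\big)^{1/2}
=2^m\big(\det L_{21}\det L_{22}\det U_{12}\det U_{22}\big)^{1/2}.
$$
Since $M_{11}=L_{11}U_{11}$, $M_{12}=L_{11}U_{12}$ and $M_{21}=L_{21}U_{11}$, this
is~\eqref{eq:blockM}.
\end{proof}

Next we accumulate this gain over many blocks.  Let $h\geq1$.  Define two
probability distributions on $2h$-element subsets of $\Z/4h\Z$.  The distribution
$\mu_1$ is that of a uniformly random rotation of $[0,2h-1]$.  The distribution
$\mu_2$ is that of a uniformly random rotation of $[0,h-1]\cup[2h,3h-1]$.  Both
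are invariant under taking complements.

\begin{proposition}
\label{prop:gain}
Let $R_0,\dots,R_{4h-1}$ be disjoint $m$-element intervals of $[n]$, listed from
left to right.  Let $S$ be disjoint from them, with $|S|+2hm=k$.  Write
$R_U=\bigcup_{i\in U}R_i$.  On $Gr^+(k,n)$ we have
$$
\E_{U\sim\mu_2}\log\Delta_{S\cup R_U}-\E_{U\sim\mu_1}\log\Delta_{S\cup R_U}
\geq\tfrac12\,mh^2\log2.
$$
\end{proposition}

\begin{proof}
Put $j=2h$.  For $0\leq x,y\leq j$, let
$$
U(x,y)=[0,x-1]\cup[x+y,\,j+y-1]\subset\Z/2j\Z.
$$
This set consists of two arcs of lengths $x$ and $j-x$, separated by gaps of
lengths $y$ and $j-y$.  Let $\Phi(x,y)$ be the average of
$\log\Delta_{S\cup R_U}$ over all rotations $U$ of $U(x,y)$.  Then $\Phi(h,h)$ is
the first expectation.  On the boundary of the square $[0,j]^2$, the set $U(x,y)$
is a single arc, so there $\Phi$ equals the second expectation $\Phi_0$.

Let $0<x,y<j$.  Put $a=0$, $b=x$, $c=x+y$, $d=j+y$, and
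$T=U(x,y)\setminus\{a,c\}$.  Up to rotation, the sets $Tac$ and $Tbd$ are both
$U(x,y)$, while $Tab$, $Tcd$, $Tad$, $Tbc$ are
$$
U(x+1,y),\quad U(x-1,y),\quad U(x,y+1),\quad U(x,y-1).
$$
By (F1), Lemma~\ref{lem:block} applies to the blocks $R_a,R_b,R_c,R_d$, with
$S\cup R_T$ added to every index set.  It also applies to all rotations of this
configuration.  Taking logarithms and averaging, we get
$$
4\Phi(x,y)-\Phi(x+1,y)-\Phi(x-1,y)-\Phi(x,y+1)-\Phi(x,y-1)\geq2m\log2.
$$
For the function $\Psi(x,y)=2m\log2\cdot x(j-x)\,y(j-y)/j^2$, the same
combination equals
$$
2m\log2\cdot\frac{2\big(x(j-x)+y(j-y)\big)}{j^2}\leq2m\log2.
$$
So $\Phi-\Phi_0-\Psi$ is superharmonic and vanishes on the boundary.  By the
discrete minimum principle,
$\Phi(h,h)-\Phi_0\geq\Psi(h,h)=\frac12mh^2\log2$.
\end{proof}

\section{The bound on interlacing}
\label{sec:bound}

An exchange must remove and add the same number of elements.  This is arranged by
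the following classical lemma, see \cite{Lam}.  It is the source of the square
root in Theorem~\ref{thm:interlacing}.

\begin{lemma}
\label{lem:zerosum}
Let $x_1,\dots,x_b\in[a]$ and $y_1,\dots,y_a\in[b]$.  Then some nonempty
subcollection of the $x_i$ has the same sum as a subcollection of the $y_j$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\sum x_i\leq\sum y_j$.  For $i=0,\dots,b$, take the
first partial sum of the $y$'s (possibly empty) that is at least
$x_1+\dots+x_i$.  The excess lies in $\{0,\dots,b-1\}$.  So two values of $i$ give
the same excess, and we subtract the two equations.
\end{proof}

Let the pair $I,J=I^c$ be $p$-interlaced.  After a cyclic shift, all runs are
intervals.  Consider the runs and parts from Lemma~\ref{lem:sweep}.  Call such a
run or part {\it small\/} if it has at most
$$
d=\lfloor8r/p\rfloor
$$
elements.  Since $|I|=|J|=r$, fewer than $p/8$ runs and fewer than $p/8$ parts
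are not small.  So {\it there are more than $3p/8$ small runs and more than $p/8$
small parts.}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}(2)]
Suppose that $p\geq8\sqrt r$, so that $d\leq p/8$.  At an arbitrary point $X$,
apply Lemma~\ref{lem:zerosum} to $d$ small runs and $d$ small parts.  We obtain
nonempty sets $F_1\subsetneq I$ and $F_2\subset J$ of equal size, to which
Lemma~\ref{lem:exchange} applies.  Thus $\rho(K)\leq\Lambda^{2r}$ for some
$K\neq I,J$.  Since $\Lambda$ depends only on $r$, the pair is not isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}(3)]
Let $X$ be a point at which $\Delta_I$ and $\Delta_J$ are smallest.  Then
$\rho(K)\geq1$ for all $K$.  Put
$$
h=\lfloor4\log_2\Lambda\rfloor+1=O(\log r).
$$
We will show that $p<16\sqrt{hr}$.  Suppose not.  Then $p\geq32hd$.

Group the small runs into disjoint {\it bundles,} each consisting of $4h$ runs of
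the same length.  There are at most $d$ different lengths, so this can be done
with fewer than $4hd\leq p/8$ runs left over.  Hence there are more than
$p/(16h)\geq d$ bundles.  There are also more than $p/8\geq2hd$ small parts.

To a bundle of runs of length $m$, assign the number $2hm\leq2hd$.  By
Lemma~\ref{lem:zerosum}, there are $s\geq1$ bundles, with run lengths
$m_1,\dots,m_s$, and a union $F_2$ of parts, such that
$$
q:=|F_2|=2h(m_1+\dots+m_s).
$$
Number the runs in each of these bundles from left to right by $\Z/4h\Z$.  For a
tuple $\mathbf U=(U_1,\dots,U_s)$ of $2h$-element subsets of $\Z/4h\Z$, let
$F_1(\mathbf U)$ be the union, over all $i$, of the runs of the $i$th bundle with
numbers in $U_i$.  It has $q$ elements.  Put
$K(\mathbf U)=(I\setminus F_1(\mathbf U))\cup F_2$.  By Lemmas~\ref{lem:exchange}
and~\ref{lem:sweep},
\begin{equation}
\label{eq:range}
0\leq\log\rho(K(\mathbf U))\leq2q\log\Lambda\qquad\textrm{for all }\mathbf U.
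\end{equation}

Choose the $U_i$ independently with distribution $\mu_2$.  Then change their
distributions to $\mu_1$, one at a time.  At the $i$th step, condition on all
$U_j$ with $j\neq i$.  The set $K(\mathbf U)^c$ consists of a fixed set and the
runs numbered by $U_i$.  The set $K(\mathbf U)$ consists of a fixed set and the
runs numbered by the complement of $U_i$, which has the same distribution as
$U_i$.  So Proposition~\ref{prop:gain} applies to both, and the expectation of
$\log\rho(K(\mathbf U))$ drops by at least $m_ih^2\log2$.  In total it drops by at
least
$$
(m_1+\dots+m_s)\,h^2\log2=\tfrac12\,qh\log2>2q\log\Lambda.
$$
This contradicts~\eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $\mathcal S$ be an arrangement of smallest minors.  By
Theorem~\ref{thm:interlacing}(3), every pair in $\mathcal S$ is at most
$p$-interlaced, where $p=\lceil C_0\sqrt{\kappa\log\kappa}\,\rceil$.  Suppose that
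$\mathcal S$ shatters a set $T=\{t_1<\dots<t_{2p+2}\}$, that is, every subset of
$T$ has the form $K\cap T$ with $K\in\mathcal S$.  Take $I,J\in\mathcal S$ with
$I\cap T=\{t_1,t_3,\dots\}$ and $J\cap T=\{t_2,t_4,\dots\}$.  This pair has at
least $p+1$ runs of each kind, a contradiction.  The Sauer--Shelah lemma
\cite{Sau, She} now gives
$|\mathcal S|\leq\sum_{i\leq2p+1}\binom ni\leq(n+1)^{2p+1}$.
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Minimal pairs and isolated pairs}
By Theorem~\ref{thm:conjecture} and the results of \cite{FP}, a minimal pair is
isolated if it is at most $2$-interlaced, or if $|I\setminus J|\leq5$.

\begin{problem}
Is every minimal pair isolated?
\end{problem}

A positive answer would turn Theorem~\ref{thm:criterion} into a description of
all minimal pairs.  It would also remove the factor $\sqrt{\log r}$ from
Theorem~\ref{thm:interlacing}(3), which we have not been able to do.  The only
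value of $\min(k,n-k)$ for which Conjecture~\ref{conj:pairs} remains undecided
is~$6$.

\subsection{The size of an arrangement}
Conjecture~\ref{conj:size} is still open, and Corollary~\ref{cor:count} is far
from it.  The following example shows that its proof would have to involve more
than two minors at a time.

Let $k=6$ and $n=6L$.  Divide $[n]$ into three consecutive intervals, each made
of $L$ consecutive blocks, with blocks of sizes $1$, $2$ and $3$, respectively.
Let $K(x,y,z)$ be the union of the $x$th, $y$th and $z$th blocks of the three
intervals.  Consider the sets $K(x,y,z)$ with $x+y+z=\lfloor3L/2\rfloor$.  There
are $\Theta(n^2)$ of them.  Two such sets that share a block are weakly
separated.  Two disjoint ones have, up to rotation and exchange of the two sets,
length parameters $(c+a,\,a,\,b,\,b+c)$ with $\{a,b,c\}=\{1,2,3\}$.  By
Theorem~\ref{thm:conjecture}, every pair in this family is an arrangement of
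smallest minors, although the conjectured bound is linear in~$n$.

\end{document}
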